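\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dc}{\mathsf{d}}
\newcommand{\ar}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Chemical distance for the critical GFF in $d>6$]{Chemical distance for the critical GFF level set in $d>6$: a short proof by chains of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly and Jing proved that, in the critical level set of the Gaussian free field on the metric graph of $\Z^d$ with $d>6$, chemical distance scales as the square of Euclidean distance and the chemical one-arm probability is of order $1/r$. We give a short proof of both theorems. In place of paths we study chains of loops, weighted by their total size. Long chains are controlled by a linear recursion coming from the BK inequality. Short chains are controlled by adding a mass to the field. The only model-specific inputs are Lupu's loop representation, with its two-point formula, and the Euclidean one-arm bound of Cai and Ding. The argument also gives the expected distance all the way to the boundary of a box, and tightness of this distance at every radius.
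\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Critical percolation clusters in high dimensions are expected to resemble critical branching random walks. Such a walk survives for $n$ generations with probability of order $1/n$, and in that time it travels a distance of order $\sqrt n$. For bond percolation in high dimensions, the corresponding intrinsic and Euclidean arm exponents were found by Kozma and Nachmias \cite{KN09,KN11}. Chatterjee, Hanson and Sosoe \cite{CHS} obtained tail bounds for the chemical distance across a box.

The level sets of the Gaussian free field (GFF) on the metric graph of $\Z^d$ form a percolation model with long-range dependence. Lupu \cite{Lupu} identified the critical clusters with the clusters of a Poisson soup of loops, and computed their two-point function. Werner \cite{Wer21} put forward a mean-field picture for $d>6$. In that range, Cai and Ding \cite{CD} proved that the Euclidean one-arm probability is of order $r^{-2}$. Shorter proofs of this fact were recently given by Rodriguez, Shi and Zhang \cite{RSZ} and by Gao \cite{Gao}.

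The intrinsic geometry is harder to reach, since a geodesic can return to the same loop many times. Ganguly and Nam \cite{GN} determined the chemical one-arm exponent for $d>20$. Ganguly and Jing \cite{GJ} extended it to all $d>6$, and proved a quadratic relation between the two metrics. Their lower bounds count the points of simplified paths and then correct for several kinds of over-counting, using the cluster regularity theorem of \cite{CD} along the way. Their one-arm upper bound adapts the stopping argument of \cite{KN09,GN} and uses the tail of the cluster volume. Later, Cai and Ding \cite{CDcut} showed by two-arm estimates that an arm to distance $r$ typically has order $r^2$ pivotal edges. This is another route to the lower bounds. Werner's switching identity \cite{Wer25} exhibits a random walk path inside a conditioned cluster, which also explains the quadratic scaling.

\medskip\noindent
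\textbf{Our contributions.} We reprove the two theorems of \cite{GJ} on the chemical distance, using none of the tools just listed. The proof has two parts.

\smallskip\noindent
(1) The existence of a \emph{long chain of loops} is an increasing event, unlike the existence of a long geodesic. The BK inequality applies to it directly and gives the upper bounds.

\smallskip\noindent
(2) A \emph{short chain of loops} survives the random deletion of loops that turns the GFF into a massive GFF. The two-point function of the massive field is explicit, and this gives the lower bounds.

\subsection{Model and notation}
Throughout, $d>6$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$. We write $|x|$ for the $\ell^\infty$ norm, and set
\[
\jb{x}=1+|x|,\qquad \B_r=\{x\in\Z^d:|x|\le r\},\qquad \partial\B_r=\{x\in\Z^d:|x|=r\}.
\]
Let $X$ be the simple random walk on $\Z^d$ with total jump rate one, and let $G(x-y)$ be its Green's function. The metric graph is obtained by replacing each edge with a cable of length $d$. The GFF $\phi$ on it has covariance $G$ on $\Z^d$. Given these values, it is an independent Brownian bridge on each cable, with variance $2$ per unit length.

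Call an edge \emph{open} if $\phi$ does not vanish on its cable. The \emph{chemical distance} $\dc(x,A)$ is the least number of edges in an open path from the vertex $x$ to the set $A\subset\Z^d$. We write $x\ar A$ when it is finite. The chemical sphere is $\partial B(0,r)=\{x\in\Z^d:\dc(0,x)=r\}$.

These definitions refer to sign clusters. The cluster of $0$ in the level set $\{\phi\ge0\}$ almost surely has the same vertices and edges as the sign cluster if $\phi_0>0$, and is empty otherwise. By the symmetry $\phi\mapsto-\phi$, passing to the level set leaves the conditional laws below unchanged and halves the connection probabilities.

\subsection{Main results}

\begin{theorem}\label{thm:metric}
Let $d>6$. For all $x\in\Z^d$ and all integers $r\ge1$, the following hold.
\begin{enumerate}
\item \textbf{Point to point.}
\begin{equation}\label{eq:pp}
c|x|^2\le\E[\dc(0,x)\mid0\ar x]\le C|x|^2 .
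\end{equation}
\item \textbf{Point to boundary.}
\begin{equation}\label{eq:pb}
cr^2\le\E[\dc(0,\partial\B_r)\mid0\ar\partial\B_r]\le Cr^2 .
\end{equation}
\item \textbf{Tails.} For $\lambda\ge1$,
\begin{equation}\label{eq:uptail}
\P\big(\dc(0,\partial\B_r)>\lambda r^2\mid0\ar\partial\B_r\big)\le C\lambda^{-2}.
\end{equation}
If $A=\partial\B_r$, or $A=\{x\}$ with $|x|=r$, then for $0<\delta<1$,
\begin{equation}\label{eq:lowtail}
\P\big(\dc(0,A)\le\delta r^2\mid0\ar A\big)\le C\delta^{1/5}.
\end{equation}
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 1.1]{GJ}. There, the upper bound in \eqref{eq:pb} is proved for the smaller quantity $\dc(0,\partial\B_{\kappa r})$ with $\kappa<1$, and tightness is proved for a positive fraction of the radii in $[N,2N]$. The next statement is \cite[Theorem 1.4]{GJ}.

\begin{theorem}\label{thm:arm}
Let $d>6$. For all integers $r\ge1$,
\[
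\frac cr\le\P\big(\partial B(0,r)\ne\varnothing\big)\le\frac Cr .
\]
\end{theorem}

The same estimates give two by-products in a few lines. In the second, the length of a loop of the soup is its number of lattice steps.

\begin{theorem}\label{thm:extra}
Let $d>6$.
\begin{enumerate}
\item There is $\beta=\beta(d)$ such that, for all $r\ge1$ and $y\in\B_{2r}$, the probability of an open path from $0$ to $y$ inside $\B_{\beta r}$ is at least $c\jb{y}^{2-d}$.
\item For $1\le L\le|x|^2$,
\[
\P\big(0\ar x\text{ by loops of length at most }L\big)\ge\big(1-C|x|^2L^{2-d/2}\big)\,\P(0\ar x).
\]
\end{enumerate}
\end{theorem}

Summing (1) over $y$ gives \cite[Theorem 1.2]{GJ}. Part (1) is a direct consequence of Lupu's formula, and we claim no novelty for it. Part (2) is a pointwise form of Werner's prediction that large loops do not affect the two-point function. It has the same threshold $L=|x|^{4/(d-4)}$ as the averaged \cite[Theorem 1.5]{GJ}. That theorem also contains a difference estimate for paths confined to a box, which we neither use nor reprove.

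\subsection{Key ideas of the proofs}
Give each loop a size comparable to its duration, and let $T(0,A)$ be the least total size of a chain of distinct loops from $0$ to $A$. Then $\dc\le T$.

Let $\Lambda(t)$ be the probability that a chain of size more than $t$ starts at $0$. In a chain of size more than $3t$, loops of total size about $t$ are each followed by a chain of size more than $t$. Counting these loops inside $\B_R$ gives
\[
\Lambda(3t)\lesssim\frac1{R^2}+\frac{R^2}{t}\Big(\Lambda(t)+\frac1t\Big).
\]
For $R^2=\e t$ this recursion contracts, so $\Lambda(t)\lesssim1/t$.

In the other direction, a chain of size $t$ survives killing at rate $1/t$ with probability bounded below. When $t\ll r^2$, the killed soup rarely makes a connection over distance $r$. So $T$ is typically of order at least $r^2$. A first moment bound shows that loops of size more than a large constant contribute little to $T$, and the lower bound then passes to $\dc$.

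Several ingredients come from earlier work. Expanding a connection around a loop is due to Werner \cite{Wer21}, and chains of distinct loops are central in \cite{GN,GJ}. From \cite{GJ} we take two further ideas: using the Euclidean arm bound to confine the cluster, and comparing a geodesic with a chain by discarding large loops. Longest self-avoiding paths are studied in \cite{CHS}, where the intrinsic arm bound is an input. Comparing short critical paths with subcritical connections by thinning is a familiar device in bond percolation. The massive soup is used in \cite{RSZ,Gao} for the Euclidean arm probability, and the boundary case of Proposition \ref{prop:short} is a crude Simon--Lieb estimate in the spirit of those papers. What we add is the recursion for $\Lambda$ and the use of the mass to bound chemical distances from below.

\subsection{Organization of the article}
Section \ref{sec:pre} states the quoted results and proves the loop estimates. Sections \ref{sec:short} and \ref{sec:long} treat short and long chains. Theorem \ref{thm:metric} is completed in Section \ref{sec:compare}, Theorem \ref{thm:arm} in Section \ref{sec:arm}, and Theorem \ref{thm:extra} in Section \ref{sec:large}.

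\section{Preliminaries}\label{sec:pre}

\subsection{The loop soup and the isomorphism theorem}
Let $\cL$ be the Brownian loop soup of intensity $1/2$ on the metric graph. We identify a loop with its range when speaking of intersections. For a loop $\gamma$, let $V(\gamma)$ be the set of vertices it visits, $|\gamma|$ its number of steps between distinct vertices, and $w(\gamma)$ its total local time at vertices. We call $\gamma$ an \emph{edge loop}, a \emph{point loop} or a \emph{fundamental loop} according as $V(\gamma)$ has zero, one or more elements.

We use three facts from \cite[Section 2 and Proposition 5.2]{Lupu}.

\smallskip\noindent
\textbf{(F1)} The traces of the loops on $\Z^d$ form the loop soup of $X$. In particular, the fundamental loops that follow a given closed lattice walk of $n$ steps have intensity at most $(2d)^{-n}$. For these loops, $w$ is a sum of $n$ independent standard exponential variables. The sum of $w$ over the point loops at a given vertex has the $\mathrm{Gamma}(1/2)$ law.

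\smallskip\noindent
\textbf{(F2)} One can couple $\cL$ and $\phi$ so that $\{\phi\neq0\}$ is both the union of the loops and the union of their interiors.

\smallskip\noindent
\textbf{(F3)} Let $D\subset\Z^d$ and $t\in[1,\infty]$. Give each loop an independent uniform label in $[0,1]$, and call it \emph{retained} if the label is at most $e^{-w(\gamma)/t}$. The retained loops with $V(\gamma)\subset D$ form the soup of the process killed at rate $1/t$ at vertices, and on hitting $\Z^d\setminus D$. Let $G_{D,t}$ be its Green's function. The probability that these loops connect $x,y\in D$ is
\begin{equation}\label{eq:two}
\tau_{D,t}(x,y)=\frac2\pi\arcsin\frac{G_{D,t}(x,y)}{\sqrt{G_{D,t}(x,x)G_{D,t}(y,y)}}\asymp G_{D,t}(x,y).
\end{equation}
The last comparison holds because $1/2\le G_{D,t}(x,x)\le G(0)$. We write $\tau(x,y)=\P(x\ar y)$ for the case $D=\Z^d$, $t=\infty$.

\smallskip
We also use the main theorem of \cite{CD}, which is an input of \cite{GJ} as well: for $d>6$ and integers $r\ge1$,
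\begin{equation}\label{eq:pi}
\pi(r):=\P(0\ar\partial\B_r)\asymp r^{-2}.
\end{equation}
It is not needed for the point to point statements.

\subsection{Chains}
From now on, merge all the point loops at a vertex into a single object, still called a loop. Its range is the union of their ranges, its length is zero, and its local time is the sum of their local times. The \emph{size} of a loop is
\[
s(\gamma)=1+|\gamma|+w(\gamma)\quad\text{if }V(\gamma)\ne\varnothing,\qquad s(\gamma)=0\quad\text{for an edge loop}.
\]
Let $\nu$ be the mean measure of the loops that visit a vertex, after merging. It is translation invariant, and the merged loop at each vertex contributes mass one.

A \emph{chain from $x$ to $A\subset\Z^d$} is a sequence $(\gamma_1,\dots,\gamma_n)$ of distinct loops in which consecutive loops intersect, $x\in\gamma_1$, and $\gamma_n$ meets $A$. When no target is named, we take $A=\Z^d$. The empty sequence counts as a chain from $x$ to $x$. The \emph{size} of a chain is $\sum_is(\gamma_i)$, and $T(x,A)$ denotes the infimum of the sizes of chains from $x$ to $A$.

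By (F2) and compactness, every open path is covered by finitely many loops that meet it. These contain a chain between its endpoints. Conversely, the union of a chain is a connected subset of $\{\phi\neq0\}$, and it contains at most $\sum_i s(\gamma_i)$ vertices. So $x\ar A$ if and only if there is a chain from $x$ to $A$, and
\begin{equation}\label{eq:dT}
\dc(x,A)\le T(x,A).
\end{equation}

\subsection{BK inequality and expansion around a loop}
Here events refer to the Poisson process of labelled loops before merging. A \emph{witness} for an event is a finite set of loops whose presence guarantees it. We only consider increasing events that have a witness whenever they occur. Connection events are of this kind. So is the existence of a chain of size more than $t$ from a given vertex. Indeed, a merged loop can be replaced by finitely many of its constituents, which keep the required intersections and nearly all the local time.

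Let $E\circ F$ be the event that $E$ and $F$ have disjoint witnesses. The BK inequality for Poisson processes \cite{vdB} states that $\P(E\circ F)\le\P(E)\P(F)$. It extends from finite to $\sigma$-finite intensity by monotone convergence, since witnesses are finite.

Let $\gamma^+$ be the set of vertices that belong to $V(\gamma)$ or have a neighbour in it.

\begin{lemma}\label{lem:split}
\textup{(a)} Let $\gamma$ be a loop of a chain from $x$ to $A$, with $V(\gamma)\ne\varnothing$. Discard the runs of edge loops just before and just after $\gamma$. Then, for some $u,v\in\gamma^+$, the earlier loops form a chain from $x$ to $u$ and the later loops form a chain from $v$ to $A$.

\textup{(b)} For $f\ge0$ and events $E_\gamma,F_\gamma$ as above,
\begin{equation}\label{eq:expand}
\E\sum_{\gamma\in\cL:\,V(\gamma)\neq\varnothing}f(\gamma)\,\one\{\cL\setminus\{\gamma\}\in E_\gamma\circ F_\gamma\}\le\int f(\gamma)\,\P(E_\gamma)\P(F_\gamma)\,d\nu(\gamma).
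\end{equation}
\end{lemma}

\begin{proof}
(a) If $\gamma$ is the first loop, take $u=x$. Otherwise, let $\gamma'$ be the last earlier loop that visits a vertex. The loops between $\gamma'$ and $\gamma$ all lie inside one cable, so $\gamma'$ and $\gamma$ meet a common cable. Both are connected and visit a vertex, so each contains an endpoint of that cable. Let $u$ be an endpoint lying in $\gamma'$. The argument for $v$ is the same.

(b) The left side is at most $\int f(\gamma)\P(E_\gamma\circ F_\gamma)\,d\nu$. For fundamental loops this is the Mecke formula \cite[Theorem 4.1]{LP}. For a merged loop it holds because that loop is independent of the others and the events are increasing. Now apply the BK inequality.
\end{proof}

\subsection{Preliminary estimates}
Let $(Y_n)$ be the discrete time simple random walk from $0$, and let $G_2(z)=(G*G)(z)=\sum_{n\ge0}(n+1)P(Y_n=z)$. We use the standard bounds \cite{LL}
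\[
P(Y_n=0)\lesssim(n+1)^{-d/2},\qquad G(z)\asymp\jb z^{2-d},\qquad G_2(z)\lesssim\jb z^{4-d}.
\]
In particular $\tau(0,x)\asymp\jb x^{2-d}$, and $\sum_{u\in\B_R}\tau(0,u)\lesssim R^2$ for $R\geq1/2$.

Let $\zeta$ be an independent exponential time of mean $t$. Optional stopping for the martingale $\|X_h\|_2^2-h$ gives
\begin{equation}\label{eq:doob}
P\big(X\text{ moves distance at least }a\text{ before time }\zeta\big)\le t/a^2 .
\end{equation}

For $u\in\gamma^+$, put $R_u(\gamma)=\max_{v\in\gamma^+}|v-u|$. Both $R_u(\gamma)$ and the cardinality of $\gamma^+$ are at most $Cs(\gamma)$.

\begin{lemma}\label{lem:loops}
For $u,v\in\Z^d$, $j>0$ and $K\ge1$,
\begin{align}
\int_{u,v\in\gamma^+}s\,d\nu&\lesssim\jb{u-v}^{6-2d},\label{eq:L1}\\
\int_{u\in\gamma^+,\ R_u\ge j}s\,d\nu&\lesssim j^{4-d},\label{eq:L2}\\
\int_{u\in\gamma^+,\ s\ge K}s^2\,d\nu&\lesssim K^{3-d/2}.\label{eq:L3}
\end{align}
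\end{lemma}

\begin{proof}
By translation invariance and a union bound over neighbours, we may take $u=0$ and replace $\gamma^+$ by $V(\gamma)$. By (F1), given a lattice trajectory of $n\geq0$ steps, the $a$-th moment of $s$ is at most $C_a(n+1)^a$.

Root each loop at a visit to $0$, and let $H$ be the hitting time of a set $F\subset\Z^d$ by $Y$. By (F1) and the strong Markov property,
\[
\int_{0\in\gamma,\ \gamma\cap F\ne\varnothing}s\,d\nu\lesssim\sum_{n\ge0}(n+1)P(Y_n=0,\ H\le n)=E\big[H\,G(Y_H)+G_2(Y_H);\,H<\infty\big].
\]
The term $n=0$ accounts for the merged loop at $0$. For $F=\{v\}$ we have $P(H<\infty)\le G(v)$ and $E[H;H<\infty]\le G_2(v)$. The right side is then at most $2G(v)G_2(v)$, which gives \eqref{eq:L1}. For $F=\{z:|z|\ge j\}$ we have $E[H]\le\lceil j\rceil^2d$ and $|Y_H|\ge j$, which gives \eqref{eq:L2}.

Finally, $s^2\one\{s\ge K\}\le\min(s^2,s^dK^{2-d})$. Since $d>6$, the left side of \eqref{eq:L3} is at most
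\[
C\sum_{n\ge1}n^{-d/2}\min(n^2,n^dK^{2-d})\lesssim K^{3-d/2}.\qedhere
\]
\end{proof}

We will use the following consequence of \eqref{eq:pi}. For a fixed loop $\gamma$ and $u\in\gamma^+\cap\B_{r/2}$,
\begin{equation}\label{eq:looparm}
\P(\gamma^+\ar\partial\B_r)\lesssim s(\gamma)r^{-2}+\one\{R_u(\gamma)\ge r/4\}.
\end{equation}
Indeed, if $R_u(\gamma)<r/4$, then every vertex of $\gamma^+$ is at distance at least $r/4$ from $\partial\B_r$, and a union bound applies.

\section{Local connectivity and short chains}\label{sec:short}

This section draws two conclusions from \eqref{eq:two}. The first uses only the restriction to a box.

\begin{proof}[Proof of Theorem \ref{thm:extra}(1)]
Let $D=\B_{\beta r}$ with $\beta>2$. For $y\in\B_{2r}$, the strong Markov property gives
\[
G_{D,\infty}(0,y)\ge G(y)-\max_{z\notin D}G(z-y)\ge c\jb y^{2-d}-C\big((\beta-2)r\big)^{2-d}.
\]
Since $\jb y\le3r$, this is at least $\frac c2\jb y^{2-d}$ for large $\beta$. A chain whose vertices lie in $D$ contains an open path in $D$, so \eqref{eq:two} finishes the proof.
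\end{proof}

\begin{proposition}\label{prop:short}
Let $r\ge1$ be an integer, and let $A=\partial\B_r$ or $A=\{x\}$ with $|x|=r$. For $t\ge1$,
\[
\P\big(T(0,A)\le t\big)\lesssim\frac t{r^2}\,\P(0\ar A).
\]
\end{proposition}

\begin{proof}
Retain loops as in (F3). Given the soup, a chain of size at most $2t$ is retained in full with probability at least $e^{-2}$. It therefore suffices to bound the probability $q$ that the retained loops connect $0$ to $A$.

\smallskip\noindent
\emph{Point to point.} Stop the killed walk when it reaches $\partial\B_{\lceil r/2\rceil}$. By \eqref{eq:two} and \eqref{eq:doob},
\[
q\lesssim G_{\Z^d,t}(0,x)\lesssim\frac t{r^2}\max_{|y|=\lceil r/2\rceil}G(x-y)\lesssim\frac t{r^2}\,\tau(0,x).
\]

\noindent
\emph{Point to boundary.} Let $D=\B_{r/2}$, and for $u\in D$ let $j(u)=\lfloor r/2\rfloor+1-|u|$ be the distance from $u$ to $\Z^d\setminus D$. In a retained chain from $0$ to $\partial\B_r$, let $\gamma$ be the first loop with a vertex outside $D$. By Lemma \ref{lem:split}(a), the earlier loops connect $0$ to some $u\in\gamma^+\cap D$, and the later ones connect $\gamma^+$ to $\partial\B_r$. The earlier loops are retained and have all their vertices in $D$. Also $R_u(\gamma)\ge j(u)$. By \eqref{eq:expand},
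\[
q\le\sum_{u\in D}\tau_{D,t}(0,u)\int_{u\in\gamma^+,\ R_u\ge j(u)}\P(\gamma^+\ar\partial\B_r)\,d\nu .
\]
Since $R_u\lesssim s$, the indicator in \eqref{eq:looparm} is at most $C(s/r)\one\{R_u\ge r/4\}$. By \eqref{eq:L2}, the integral is thus at most $C(r^{-2}j(u)^{4-d}+r^{3-d})$. As $d\ge7$,
\[
q\lesssim r^{-2}\sum_{u\in D}G_{D,t}(0,u)\big(j(u)^{-3}+r^{-2}\big).
\]
By \eqref{eq:pi}, it remains to show that this last sum is $O(t/r^2)$.

We have $\sum_uG_{D,t}(0,u)\le t$. This handles the term $r^{-2}$. It also handles the vertices with $|u|\le r/4$, for which $j(u)\ge r/4$.

Now consider a layer $\{u:j(u)=j\}$ outside $\B_{r/4}$. By \eqref{eq:doob}, the killed walk reaches it with probability $O(t/r^2)$. After that, its expected time in the layer before leaving $D$ is $O(j)$. To see this, treat the $2d$ faces separately: a one-dimensional simple random walk makes on average $2j$ visits to its starting point before it first moves $j$ to the right. These layers therefore contribute at most $C(t/r^2)\sum_{j\ge1}j\cdot j^{-3}\lesssim t/r^2$.
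\end{proof}

\section{Tail bounds for long chains}\label{sec:long}

Let $\Lambda(t)$ be the probability that some chain from $0$ has size more than $t$. Define $\Lambda_R(t)$ in the same way, but require every loop except the last to have all its vertices in $\B_R$.

\begin{proposition}\label{prop:long}
For $t\ge1$ and integers $R\ge1$, we have $\Lambda(t)\lesssim1/t$ and $\Lambda_R(t)\lesssim R^2/t^2$.
\end{proposition}

\begin{proof}
Let $(\gamma_1,\dots,\gamma_n)$ be a chain as in the definition of $\Lambda_R(3t)$. Let $i$ be the first index with $\sum_{k>i}s(\gamma_k)\le t$. Then either $s(\gamma_i)>t$ or $\sum_{k<i}s(\gamma_k)>t$. Moreover, for each $k<i$ the loops after $\gamma_k$ have total size more than $t$.

So consider the loops of the chain that have size more than $t$, or are followed by loops of total size more than $t$. Their total size exceeds $t$. By Lemma \ref{lem:split}(a), for each such $\gamma$ that visits a vertex, the earlier loops connect $0$ to $\gamma^+\cap\B_R$. In the second case, the later loops also contain a chain of size more than $t$ from a vertex of $\gamma^+$. Markov's inequality and \eqref{eq:expand} give
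\[
t\,\Lambda_R(3t)\le\sum_{u\in\B_R}\tau(0,u)\int_{u\in\gamma^+}s\,\big(\one\{s>t\}+Cs\,\Lambda(t)\big)\,d\nu .
\]
Use $\one\{s>t\}\le s/t$ and \eqref{eq:L3} with $K=1$ to obtain
\begin{equation}\label{eq:rec}
\Lambda_R(3t)\lesssim\frac{R^2}{t}\Big(\Lambda(t)+\frac1t\Big).
\end{equation}

If $0$ is not connected to $\partial\B_R$, every chain from $0$ has all its vertices in $\B_R$. Hence $\Lambda(3t)\le\pi(R)+\Lambda_R(3t)$. Put $g(t)=t\Lambda(t)$, and take $R=\lfloor\sqrt{\e t}\rfloor$, where $0<\e<1$ and $t\ge1/\e$. By \eqref{eq:pi} and \eqref{eq:rec},
\[
g(3t)\le C/\e+C\e\,(g(t)+1).
\]
Fix $\e$ with $C\e\le1/2$. Since $g\le3/\e$ on $[1,3/\e]$, induction shows that $g$ is bounded. This is the first claim. Inserting it in \eqref{eq:rec} gives the second for $t\ge3$, and for $t<3$ the second is trivial.
\end{proof}

\begin{proof}[Proof of \eqref{eq:uptail} and of the upper bound in \eqref{eq:pb}]
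On $\{0\ar\partial\B_r\}$, stop a chain from $0$ to $\partial\B_r$ at the first loop that meets $\partial\B_r$. The earlier loops have all their vertices in $\B_r$. By \eqref{eq:dT}, the stopped chain has size at least $\dc(0,\partial\B_r)$. Therefore
\[
\P\big(\lambda r^2<\dc(0,\partial\B_r)<\infty\big)\le\Lambda_r(\lambda r^2)\lesssim\lambda^{-2}r^{-2}.
\]
Dividing by $\pi(r)$ gives \eqref{eq:uptail}. Integrating over $\lambda\geq 1$ gives the upper bound in \eqref{eq:pb}.
\end{proof}

\section{Comparison of the intrinsic and extrinsic metrics}\label{sec:compare}

Fix an integer $r\ge1$ and a number $K\geq1$. We treat the two kinds of target together, with the following notation.
\begin{itemize}
\item If $A=\{x\}$ with $|x|=r$, let $A'=A$. Let $Z_K$ be the total size of the loops of size at least $K$ that lie on some chain from $0$ to $x$.
\item If $A=\partial\B_r$, let $A'=\partial\B_{\lfloor r/2\rfloor+1}$. Let $Z_K$ be the total size of the loops of size at least $K$ that lie on some chain from $0$ to $A$ in which all earlier loops have their vertices in $\B_{r/2}$.
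\end{itemize}
In both cases $\P(0\ar A')\asymp\P(0\ar A)$.

\subsection{From geodesics to chains}

\begin{lemma}\label{lem:geo}
On $\{0\ar A\}$ we have $T(0,A')\le2K\big(\dc(0,A)+1\big)+Z_K$.
\end{lemma}

\begin{proof}
Fix a geodesic from $0$ to $A$. Among the chains from $0$ to $A$ whose loops all meet the geodesic, take one with the fewest loops. Two of its loops that intersect must be consecutive, so each vertex lies on at most two of them. A loop that meets the geodesic and is not an edge loop contains a vertex of the geodesic. Hence at most $2(\dc(0,A)+1)$ loops of the chain have positive size.

Stop the chain at the first loop that meets $A'$. In the stopped chain, the loops of size less than $K$ contribute at most $2K(\dc(0,A)+1)$. The others contribute at most $Z_K$.
\end{proof}

\subsection{The contribution of large loops}

\begin{lemma}\label{lem:Z}
For $1\le K\le r^2$ we have $\E Z_K\lesssim K^{3-d/2}\,r^2\,\P(0\ar A)$.
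\end{lemma}

\begin{proof}
Note that $r^{6-d}\le K^{3-d/2}$.

Suppose first that $A=\{x\}$, and put $k(z)=\int_{0,z\in\gamma^+,\,s\ge K}s\,d\nu$. By Lemma \ref{lem:split} and translation invariance,
\[
\E Z_K\le\sum_{u,v}\tau(0,u)\,k(v-u)\,\tau(v,x)\lesssim\sum_zk(z)\,G_2(x-z).
\]
By \eqref{eq:L3}, $\sum_zk(z)\lesssim K^{3-d/2}$. So the terms with $|x-z|\ge r/2$ contribute at most $CK^{3-d/2}r^{4-d}$. In the remaining terms $|z|\ge r/2$, so $k(z)\lesssim r^{6-2d}$ by \eqref{eq:L1}. These terms contribute at most
\[
Cr^{6-2d}\sum_{|y|<r/2}G_2(y)\lesssim r^{6-d}\,r^{4-d}.
\]
Since $r^2\tau(0,x)\asymp r^{4-d}$, the claim follows.

Now let $A=\partial\B_r$. By Lemma \ref{lem:split}, followed by \eqref{eq:looparm}, \eqref{eq:L3} and \eqref{eq:L2},
\[
\E Z_K\le\sum_{u\in\B_{r/2}}\tau(0,u)\int_{u\in\gamma^+,\ s\ge K}s\,\P(\gamma^+\ar\partial\B_r)\,d\nu\lesssim r^2\big(r^{-2}K^{3-d/2}+r^{4-d}\big)\lesssim K^{3-d/2}.
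\]
Since $r^2\pi(r)\asymp1$, the claim follows again.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:metric}}
The case $x=0$ of \eqref{eq:pp} is trivial. For $x\ne0$, \eqref{eq:dT} gives $\dc(0,x)\le Z_1$ on $\{0\ar x\}$. The upper bound in \eqref{eq:pp} is therefore Lemma \ref{lem:Z} with $K=1$.

We turn to \eqref{eq:lowtail}. Since $\dc(0,A)\ge r$, we may assume that $\delta r\ge1$. Set
\[
K=\delta^{-4/5}\in[1,r],\qquad t=\delta^{1/5}r^2\ge1 .
\]
If $\dc(0,A)\le\delta r^2$, then $2K(\dc(0,A)+1)\le4t$. By Lemma \ref{lem:geo}, either $T(0,A')\le5t$ or $Z_K>t$. Apply Proposition \ref{prop:short} to the first event, and Lemma \ref{lem:Z} with Markov's inequality to the second. As $d\ge7$, we get
\[
\P\big(\dc(0,A)\le\delta r^2\mid0\ar A\big)\lesssim\frac t{r^2}+K^{-1/2}\,\frac{r^2}t=2\delta^{1/5}.
\]
This is \eqref{eq:lowtail}. In particular, there is $\delta_0=\delta_0(d)\in(0,1)$ such that
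\begin{equation}\label{eq:half}
\P\big(\dc(0,A)>\delta_0r^2\mid0\ar A\big)\ge\tfrac12 .
\end{equation}
The lower bounds in \eqref{eq:pp} and \eqref{eq:pb} follow. The remaining statements were proved in Section \ref{sec:long}. \qed

\section{The intrinsic one-arm exponent}\label{sec:arm}

\begin{proof}[Proof of Theorem \ref{thm:arm}]
If $\dc(0,y)=r$, then by \eqref{eq:dT} every chain from $0$ to $y$ has size at least $r$. Proposition \ref{prop:long} gives, for $r\geq 2$,
\[
\P\big(\partial B(0,r)\ne\varnothing\big)\le\Lambda(r/2)\lesssim1/r .
\]
For $r=1$ the upper bound is trivial.

For the lower bound, let $R=\lceil\sqrt{r/\delta_0}\,\rceil$. If $\delta_0R^2<\dc(0,\partial\B_R)<\infty$, then a geodesic from $0$ to $\partial\B_R$ has more than $r$ edges, so it meets $\partial B(0,r)$. By \eqref{eq:half} and \eqref{eq:pi},
\[
\P\big(\partial B(0,r)\ne\varnothing\big)\ge\tfrac12\pi(R)\ge c/r .\qedhere
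\]
\end{proof}

\section{Removing large loops}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{thm:extra}(2)]
Suppose that $0\ar x$, but not by loops of length at most $L$. Then every chain from $0$ to $x$ contains a loop of size more than $L$. So $Z_L>L$, where $Z_L$ is defined with $A=\{x\}$. By Lemma \ref{lem:Z}, this has probability at most
\[
\E Z_L/L\lesssim L^{2-d/2}|x|^2\,\P(0\ar x).\qedhere
\]
\end{proof}

\end{document}
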